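\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{statement}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}
\newcommand{\pf}[1]{\par\medskip\noindent{\it #1}\ }

\begin{document}

\begin{center}
{\bf LARGE DEVIATIONS OF RANDOM POLYNOMIALS\\ BEYOND THE MEAN FIELD APPROXIMATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\it Summary:} We prove a large deviation theorem for multilinear polynomials of degree at most $k$ in independent bounded random variables, and for sums of Wiener--It\^o integrals. It is uniform in the coefficients and needs no low complexity assumption. The value exceeded with probability $e^{-t}$ is given by a variational problem over formal cumulants, with an error that is negligible compared with Lata\l a's bound. This holds for all large $t$ outside at most $k-1$ intervals of bounded logarithmic length, and such exceptions cannot be avoided. As a consequence we find the exact exponent with which the multivariate Hoeffding inequality holds for an individual Gaussian polynomial at every non-exceptional level.
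\end{quote}

\section*{1. Introduction. Statement of the main results.}

Major [13] carried Hoeffding's inequality over from linear forms to polynomials.

\begin{statement}{Theorem A. (Major's inequality).}
Let $Z$ be a homogeneous multilinear polynomial of degree $k$ in independent Rademacher variables, and define $V$ by $EZ^2=k!V^2$. Then
\[
P(|Z|>u)\le A_k\exp\Big\{-\frac12\Big(\frac uV\Big)^{2/k}\Big\}\qquad\text{for all }u\ge0. \tag{1.1}
\]
\end{statement}

The exponent in (1.1), constant included, is the right one for the worst polynomials, which imitate the $k$-th power of a Gaussian variable. We ask for the right exponent for a given polynomial. It is known up to constant factors ([10], [14]). It is known asymptotically for polynomials whose gradient has low complexity, where the mean field approximation applies ([6], [8], [2], [3]), and in a range where the tail is Gaussian ([17]). We shall give one formula for these two extreme regimes and for those between them.

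We begin with the notation. Fix an integer $k\ge1$ and a number $b\ge1$. Let $\xi=(\xi_1,\dots,\xi_n)$ have independent coordinates with
\[
E\xi_i=0,\qquad E\xi_i^2=1,\qquad |\xi_i|\le b .
\]
The case $b=1$ is that of Rademacher variables. A {\it polynomial} will mean a real function of the form
\[
Z(x)=\sum_{S\subset\{1,\dots,n\},\ |S|\le k}a(S)\,x_S,\qquad x_S=\prod_{i\in S}x_i .
\]
Let $\HH$ be the Euclidean space of the arrays $y=(y_B)$ indexed by the sets $B\subset\{1,\dots,n\}$ with $1\le|B|\le k$. Its norm is denoted by $|y|$, and we identify $y$ with the polynomial $\sum y_Bx_B$. Put $F_{Z,0}=a(\emptyset)$ and
\[
F_{Z,j}(y)=\sum_Sa(S)\sum_{\{B_1,\dots,B_j\}}y_{B_1}\cdots y_{B_j},\qquad F_Z(y)=\sum_{j=0}^kF_{Z,j}(y), \tag{1.2}
\]
where the inner sum runs over the partitions of $S$ into $j$ non-empty blocks. Thus $F_Z(y)$ is what the expectation of $Z$ would be if its variables had the joint cumulants $y_B$. For $g,y\in\HH$ let
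\[
\Lambda(g)=\sum_{i=1}^n\Lambda_i(g_{\{i\}})+\frac12\sum_{|B|\ge2}g_B^2,\qquad
I(y)=\sum_{i=1}^n\Lambda_i^*(y_{\{i\}})+\frac12\sum_{|B|\ge2}y_B^2, \tag{1.3}
\]
where $\Lambda_i(s)=\log Ee^{s\xi_i}$ and $\Lambda_i^*$ is its Legendre transform. Our variational problem is
\[
\Phi_Z(t)=\max\{F_Z(y):\ y\in\HH,\ I(y)\le t\}. \tag{1.4}
\]
The size of a polynomial will be measured by
\[
V_j(Z)=\max_{|y|\le1}|F_{Z,j}(y)|,\qquad N_t(Z)=\sum_{j=0}^kt^{j/2}V_j(Z). \tag{1.5}
\]
In particular $V_0(Z)=|EZ(\xi)|$, and $V_1(Z)$ is the standard deviation of $Z(\xi)$.

Throughout, $\eta$ denotes a standard Gaussian vector. A random vector $W$ is called {\it sub-Gaussian} if its coordinates are independent and centered, and $Ee^{W_i^2/\sigma^2}\le2$ with a constant $\sigma$. The next result is due to Lata\l a [10], in the version of Adamczak and Wolff [1]. Its translation into our notation is given in the Appendix.

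\begin{statement}{Theorem B. (Lata\l a's inequality).}
For every polynomial $Z$, every $p\ge2$ and every sub-Gaussian vector $W$
\[
\|Z(W)\|_p\le C(k,\sigma)N_p(Z),\qquad N_p(Z)\le C(k)\|Z(\eta)\|_p . \tag{1.6}
\]
\end{statement}

Let $a(\emptyset)=0$. We call $t$ a {\it $\delta$-regular level} of $Z$ if $t\ge1/\delta$ and there is a {\it leading index} $j$ such that
\[
t^{i/2}V_i(Z)\le\delta\,t^{j/2}V_j(Z)\qquad\text{for all }i\ne j. \tag{1.7}
\]
Most levels are regular, whatever the polynomial is. Indeed, the index at which $\max_jt^{j/2}V_j(Z)$ is attained changes at no more than $k-1$ points $t_l$, and every $t\ge1/\delta$ outside the intervals $[\delta^2t_l,\delta^{-2}t_l]$ is $\delta$-regular. Our main result is the following.

\begin{statement}{Theorem 1.}
For every $\e>0$ there is a $\delta=\delta(\e,k,b)>0$ such that
\[
P\big(Z(\xi)>\Phi_Z(t)+\e N_t(Z)\big)\ \le\ e^{-t}\ \le\ P\big(Z(\xi)\ge\Phi_Z(t)-\e N_t(Z)\big) \tag{1.8}
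\]
for every $n$, every polynomial $Z$ without constant term and every $\delta$-regular level $t$ of $Z$.
\end{statement}

If we allow in (1.4) only arrays with $y_B=0$ for $|B|\ge2$, we get the mean field problem, in which one maximizes over product measures. Theorem 1 says how this problem has to be corrected for a general polynomial. The higher cumulants must be admitted as free variables with a quadratic cost, and one need not ask whether they belong to a probability measure. In Section 3 we deduce that at regular levels the exponent in (1.1) can be replaced, up to a factor close to one, by
\[
\frac12\min_{1\le j\le k}\Big(\frac u{V_j(Z)}\Big)^{2/j},
\]
and that this is the exact exponent for every Gaussian polynomial.

Theorem 1 follows from a large deviation principle for sequences of polynomials. In asymptotic statements all objects, including $n$, $t$, $Z$ and the law of $\xi$, depend on a suppressed index. The numbers $k$ and $b$ stay fixed and $t\to\infty$. A constant is a number not depending on this index. We say that $Z$ has {\it type} $j$, $0\le j\le k$, if
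\[
t^{j/2}V_j(Z)=O(1)\qquad\text{and}\qquad t^{i/2}V_i(Z)\to0\quad\text{for all }i\ne j .
\]
Events are understood to be determined by $\xi$.

\begin{statement}{Theorem 2.}
Let $Z=Z_0+\dots+Z_k$, where $Z_j$ has type $j$.

{\rm (a)} If $A$ is an event with $\log(1/P(A))=O(t)$, then there is a $y\in\HH$ such that
\[
I(y)\le\log(1/P(A))+o(t),
\]
and $Z(\xi)=F_Z(y)+o(1)$ uniformly on a subset of $A$ of probability at least $e^{-o(t)}P(A)$.

{\rm (b)} If $y\in\HH$ and $I(y)=O(t)$, then $Z(\xi)=F_Z(y)+o(1)$ uniformly on an event of probability at least $e^{-I(y)-o(t)}$.
\end{statement}

The proof rests on two lemmas. By the first one, the nonlinear part of a polynomial of type 1 behaves like a Gaussian variable independent of the linear part. By the second one, a polynomial of any type is determined by $e^{o(t)}$ polynomials of type 1, even on exponentially rare events.

\begin{statement}{Lemma 1.}
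Let $g\in\HH$ be such that $g/t$ has type $1$, and let $h$ be the sum of its terms of degree at least $2$. If $K$ is a constant and $K\ge3+|g|^2/t$, then
\[
\log E\big[e^{g(\xi)};\,|h(\xi)|\le Kt\big]=\Lambda(g)+o(t). \tag{1.9}
\]
\end{statement}

\begin{statement}{Lemma 2.}
Let $Z$ be as in Theorem 2. There is a set $\GG=-\GG\subset\HH$ of homogeneous polynomials, uniformly of type $1$, with $\log|\GG|=o(t)$ and with the following property. If $y\in\HH$, $|y|=O(\sqrt t)$, $\log(1/P(A))=O(t)$ and
\[
\max_{g\in\GG}|g(\xi)-\la g,y\ra|\to0\qquad\text{uniformly on }A, \tag{1.10}
\]
then $Z(\xi)-F_Z(y)\to0$ in probability with respect to $P(\,\cdot\,|A)$.
\end{statement}

Section 2 contains the proofs. Section 3 treats the consequences for Hoeffding's inequality and for Wiener--It\^o integrals, the relation to earlier work and the limits of the results. Some auxiliary inequalities are proved in the Appendix.

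\section*{2. Proofs of the results.}

The letters $C$ and $c$ denote positive constants which may change from line to line. Let $\partial_B$ be the partial derivative with respect to the variables with indices in $B$, and put $\partial_v=\sum v_B\partial_B$ for $v\in\HH$. Since our polynomials are multilinear,
\[
F_{U,j}(y)=\frac1{j!}\,\partial_y^jU(0),\qquad V_1(U(x+\cdot))^2=\sum_{B\ne\emptyset}\partial_BU(x)^2 .
\]
We write $U^{(d)}$ for the homogeneous part of $U$ of degree $d$. The following facts are verified in the Appendix. First,
\[
\begin{gathered}
|\partial_{y_1}\cdots\partial_{y_j}U(0)|\le CV_j(U)|y_1|\cdots|y_j|,\qquad V_j(\partial_vU)\le C|v|V_{j+1}(U),\\
V_j(U^{(d)})\le CV_j(U),\qquad V_{j+1}(U)\le CV_1(U).
\end{gathered} \tag{2.1}
\]
Hence homogeneous parts inherit the type. If $U$ has type $j\ge1$ and $|v|=O(\sqrt t)$, then $\partial_vU$ has type $j-1$. Second, for a sub-Gaussian vector $W$, $p\ge2$ and $0\le j\le k$,
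\[
\big\|V_j(U(W+\cdot))\big\|_p\le Cp^{-j/2}N_p(U). \tag{2.2}
\]
If the law of $X$ is at most $e^{O(t)}$ times the law of $W$, then (2.2) with $p=t$ also holds for $X$. Third, let $X$ be such a vector and let $w$ be sub-Gaussian conditionally on $X$, with a constant $\sigma$. Then for every set $\mathcal U$ of $e^{o(t)}$ polynomials with $\max_{\mathcal U}N_t(U)=O(1)$,
\[
\max_{U\in\mathcal U}|U(X+w)-U(X)|\to0\qquad\text{in probability.} \tag{2.3}
\]

Note also that $\Lambda$ is strictly convex, $\Lambda(0)=0$, $\nabla\Lambda(0)=0$, and the Hessian of $\Lambda$ has norm at most $b^2$. The function $I$ is the Legendre transform of $\Lambda$. So it is convex, $I(0)=0$ and $I(y)\ge|y|^2/(2b^2)$.

\pf{Proof of Lemma 1.}
{\it Step 1: removing the linear part.} Write $g=\ell+h$, where $\ell(x)=\sum\ell_ix_i$, and tilt the law of $\xi$ by $e^{\ell(\xi)}$. Under the new law $\xi=m+w$, where $m$ is deterministic, $|m|\le b^2|\ell|=O(\sqrt t)$, and the $w_i$ are independent and centered with $|w_i|\le2b$. Their variances satisfy $\sigma_i^2\le b^2$ and $|\sigma_i^2-1|\le C|\ell_i|$. The expectation in (1.9) equals
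\[
e^{\Lambda(\ell)}E\big[e^{h(m+w)};\,|h(m+w)|\le Kt\big].
\]
Let $\rho_i=\sum_{B\ni i}h_B^2=V_1(\partial_ih)^2$. By (2.1) we have $\max\rho_i\le CV_2(h)^2\to0$. Since $\sum\rho_i=O(t)$, it follows that $\sum\rho_i^2=o(t)$. Therefore $v=Eh(w)^2$ satisfies
\[
\big|v-|h|^2\big|\le C\sum_i|\ell_i|\rho_i=o(t).
\]
Regard $m$ as a linear element of $\HH$. As $\partial_mh(0)=0$, (2.1) gives $N_t(\partial_m^rh)=o(t)$ for all $r\ge1$. By Taylor's formula and Theorem B, $\|h(m+w)-h(w)\|_t=o(t)$. Hence for any constants $\e,L>0$ we eventually have $P(|h(m+w)-h(w)|>\e t)\le e^{-Lt}$. It is therefore enough to prove, for $K'=K\pm1$, that
\[
\log E\big[e^{h(w)};\,|h(w)|\le K't\big]=\frac v2+o(t). \tag{2.4}
\]
We may assume that $K't\ge v+t$.

{\it Step 2: the gradient of $h$.} Put $h^*=\sum h_Bx_B/|B|$, $\theta=\nabla h(w)$ and $\theta^*=\nabla h^*(w)$. Then $h(w)=\sum w_i\theta_i^*$, and $\theta_i,\theta_i^*$ do not depend on $w_i$. With $\chi(s)=s^4/(1+s^2)$ define
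\[
\Gamma=\sum_i\sigma_i^2\theta_i\theta_i^*,\qquad\Theta=\sum_i\chi(\theta_i).
\]
We claim that
\[
\|\Gamma-v\|_t=o(t),\qquad\|\Theta\|_t=o(t). \tag{2.5}
\]
We have $E\Gamma=v$. By Theorem B and (2.1), $E\Theta\le\sum E\theta_i^4\le C\sum\rho_i^2=o(t)$. To bound the fluctuations let
\[
D_j=V_j(h(w+\cdot))+V_j(h^*(w+\cdot)).
\]
By (2.2), $\|D_1\|_{2t}=O(\sqrt t)$, and for every constant $R\ge2$
\[
\|D_2\|_{2t}\le\|D_2\|_{Rt}\le C(Rt)^{-1}N_{Rt}(h)\le CR^{-1/2}+o(1)
\]
with $C$ independent of $R$. Thus $\|D_2\|_{2t}\to0$.

The Hessians $H,H^*$ of $h,h^*$ at $w$ have operator norm at most $2D_2$. Their Hilbert--Schmidt norms, and also $|\theta|$ and $|\theta^*|$, are at most $2D_1$. If $w_l$ is changed by $s$, then $\theta$ and $\theta^*$ change by $sHe_l$ and $sH^*e_l$. Since $\chi''$ is bounded, the oscillations in the variable $w_l\in[-2b,2b]$ satisfy
\begin{align*}
\operatorname{osc}_l\Theta&\le C\big(|\la(\chi'(\theta_i))_i,He_l\ra|+|He_l|^2\big),\\
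\operatorname{osc}_l\Gamma&\le C\big(|\la(\sigma_i^2\theta_i^*)_i,He_l\ra|+|\la(\sigma_i^2\theta_i)_i,H^*e_l\ra|+|He_l|\,|H^*e_l|\big).
\end{align*}
As $|\chi'(s)|\le C|s|$, in both cases the sum over $l$ of the squared oscillations is at most $CD_1^2D_2^2$. By Theorem C of the Appendix, the $L_t$ norms of $\Gamma-E\Gamma$ and $\Theta-E\Theta$ are at most $C\sqrt t\,\|D_1\|_{2t}\|D_2\|_{2t}=o(t)$. This proves (2.5).

{\it Step 3: an approximate Stein identity.} From now on $h$ stands for $h(w)$. Let $\psi=e^\varphi$, where $|\varphi|\le Ct$ and $|\varphi'|,|\varphi''|\le C$ on the real line. If $E_i$ denotes integration in $w_i$, then
\[
\big|E_i[w_i\psi(h)]-\sigma_i^2\theta_iE_i\psi'(h)\big|\le C\sqrt{\chi(\theta_i)}\;E_i\psi(h).
\]
For $|\theta_i|\le1$ this follows from Taylor's formula, because $|\psi''|\le C\psi$ and $\psi(h)$ changes only by a bounded factor as $w_i$ varies. For $|\theta_i|>1$ both terms on the left are at most $C|\theta_i|E_i\psi(h)$ in absolute value. Multiply by $\theta_i^*$, sum over $i$ and integrate. This gives
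\[
\big|E[h\psi(h)]-vE\psi'(h)\big|\le CE[\psi(h)Y],\qquad Y=|\Gamma-v|+|\theta^*|\sqrt\Theta .
\]
Since $\psi(h)/E\psi(h)\le e^{Ct}$, Jensen's inequality bounds the right-hand side by $C\|Y\|_tE\psi(h)$. So by (2.5)
\[
E[h\psi(h)]-vE\psi'(h)=o(t)\,E\psi(h), \tag{2.6}
\]
uniformly for all such $\psi$.

{\it Step 4: conclusion.} Choose a smooth function $\tau$ with $\tau(s)=s$ for $|s|\le K't$, $0\le\tau'\le1$, $|\tau''|\le C$ and $|\tau|\le(K'+1)t$. For $0\le\lambda\le1$ let $E_\lambda$ be expectation with respect to the density proportional to $e^{\lambda\tau(h)}$, and put $\beta(s)=\tanh((s-\lambda v)/t)$. Apply (2.6) to $e^{\lambda\tau}(2+\beta)$ and to $2e^{\lambda\tau}$, and subtract. As $v\beta'=O(1)$, we get
\[
E_\lambda\big[(h-\lambda v\tau'(h))\beta(h)\big]=o(t)
\]
uniformly in $\lambda$. Because $K't\ge v+t$, the integrand is at least $ct\min\{1,|h-\lambda v|/t\}^2$. Hence $(h-\lambda v)/t\to0$ in probability under the tilted law, uniformly in $\lambda$, and
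\[
\log Ee^{\tau(h)}=\int_0^1E_\lambda\tau(h)\,d\lambda=\frac v2+o(t).
\]
For $\lambda=1$ the tilted probability of $\{|h|\le K't\}$ tends to one. This proves (2.4). \hfill$\square$

\pf{Proof of Lemma 2.}
The map $Z\mapsto F_Z$ is linear, and we may take the union of boundedly many sets $\GG$. So we may assume that $Z$ is homogeneous and has a type $j$.

{\it Step 1: the choice of $\GG$.} Put $\KK_0(Z)=\{0\}$. For $j\ge1$ let $\KK_j(Z)$ consist of $0$ and of all polynomials of positive degree of the form
\[
\partial_{y_1}\cdots\partial_{y_{j-1}}Z,\qquad y_l\in\HH\text{ homogeneous},\quad|y_l|\le\sqrt t .
\]
These are homogeneous, and by (2.1) they are uniformly of type 1. We claim that for a standard Gaussian vector $G$ in $\HH$
\[
\omega:=E\sup_{g\in\KK_j(Z)}|\la g,G\ra|\to0. \tag{2.7}
\]
This is clear for $j\le1$. For $j\ge2$ regard
\[
T(y_1,\dots,y_j)=\partial_{y_1}\cdots\partial_{y_j}Z(0)
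\]
as a polynomial of degree $j$ in the coordinates of $y_1,\dots,y_j$. By formula (A2) of the Appendix, $V_i(T)\le CV_i(Z)$. Let $G_1,\dots,G_j$ be independent copies of $G$, and let $s=\lambda t$ with a constant $0<\lambda<1$. Apply the second inequality of (1.6) conditionally on $G_j$, together with (2.1), and then the first inequality of (1.6). We obtain
\[
s^{(j-1)/2}E\sup_{|y_l|\le1}|T(y_1,\dots,y_{j-1},G_j)|\le C\|T(G_1,\dots,G_j)\|_s\le C\sum_{i\le j}s^{i/2}V_i(Z)\le C\lambda^{j/2}+o(1).
\]
Hence $\omega\le C\sqrt\lambda+o(1)$ with $C$ independent of $\lambda$, and (2.7) follows.

Take a maximal subset of $\KK_j(Z)$ whose points are more than $\sqrt{\omega/t}$ apart. By Sudakov's inequality (see the Appendix) the logarithm of its cardinality is at most $C\omega t=o(t)$. Let $\GG$ consist of its elements and their negatives. Since all polynomials involved are uniformly of type 1,
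\[
\sup_{g\in\KK_j(Z)}\ \min_{g'\in\GG}N_t(g-g')\to0. \tag{2.8}
\]

{\it Step 2: reduction to Gaussian vectors.} Fix $y$ with $|y|=O(\sqrt t)$. Call a random vector $X$ {\it good} if its law is at most $e^{O(t)}$ times the law of $\sigma\eta$ for a constant $\sigma>0$, and
\[
\max_{g\in\GG}|g(X)-\la g,y\ra|\to0\qquad\text{in probability.}
\]
We shall prove the following assertion.

\medskip\noindent
$(*)$ {\it If $Z$ is any homogeneous polynomial of type $j$ which satisfies {\rm(2.8)}, then $Z(X)-F_Z(y)\to0$ in probability for every good $X$.}
\medskip

It implies the lemma. Indeed, given $\xi$, choose independent signs $\zeta_i$ with conditional means $\xi_i/b$. With $\eta$ independent of $(\xi,\zeta)$ put
\[
\tilde\xi_i=b\sqrt{\pi/2}\,\zeta_i|\eta_i| .
\]
The signs are unconditionally symmetric. So $\tilde\xi$ has the law of $b\sqrt{\pi/2}\,\eta$, and $\tilde\xi-\xi$ is sub-Gaussian conditionally on $\xi$. Apply (2.3) under $P(\,\cdot\,|A)$ to the set $\GG\cup\{Z\}$. It shows that under this measure $\tilde\xi$ is good and $Z(\tilde\xi)-Z(\xi)\to0$ in probability.

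We prove $(*)$ by induction on $j$. If $N_t(U)\to0$, then $F_U(y)\to0$, and $U(X)\to0$ in probability for good $X$. This settles the case $j=0$. Together with (2.8) it also shows that
\[
g(X)-\la g,y\ra\to0\quad\text{in probability whenever }g\in\KK_j(Z)\text{ and }X\text{ is good}. \tag{2.9}
\]
For constant $Z$ there is nothing to prove, so let $Z$ have degree $d\ge1$. If $j=1$, then $Z\in\KK_1(Z)$ and $F_Z(y)=\la Z,y\ra+o(1)$, so $(*)$ follows from (2.9).

Let $j\ge2$. Put
\[
g=\nabla F_{Z,j}(y)\in\HH,\qquad U=Z-g .
\]
As a polynomial, $g$ is $\partial_y^{j-1}Z/(j-1)!$ with its constant term removed, so it has type 1. If $v$ is homogeneous and $|v|\le\sqrt t$, then $\partial_vZ$ is homogeneous of type $j-1$ and $\KK_{j-1}(\partial_vZ)\subset\KK_j(Z)$. Moreover
\[
F_{\partial_vZ}(y)=F_{\partial_vZ,\,j-1}(y)+o(1)=\la g,v\ra+o(1).
\]
The polynomial $\partial_vg$ has type 0 and constant term $\la g,v\ra$. By the induction hypothesis and by linearity in $v$,
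\[
\partial_vU(X)\to0\quad\text{in probability for all good $X$ and all $v\in\HH$ with }|v|=O(\sqrt t). \tag{2.10}
\]

{\it Step 3: the gradient of $U$ is small.} We show that for every good $X$
\[
t\,E|\nabla U(X)|^2\to0. \tag{2.11}
\]
Let the law of $X$ be at most $e^{Lt}$ times that of $\sigma\eta$. Take a copy $w$ of $\sigma\eta$ independent of $X$, and put $X^\pm=X\pm w$. By (2.3) both $X^+$ and $X^-$ are good. Their joint law is at most $e^{Lt}\gamma\otimes\gamma$, where $\gamma$ is the law of $\sqrt2\sigma\eta$.

For a multilinear $Q$, orthogonality of the monomials $w_S$ gives
\[
E\,Q(x+w)Q(x-w)=\sum_S(-\sigma^2)^{|S|}\partial_SQ(x)^2 .
\]
Apply this to each $\partial_BQ$. By inclusion and exclusion,
\[
Q(x)^2=\sum_B\sigma^{2|B|}E\,\partial_BQ(x+w)\,\partial_BQ(x-w),
\]
where $B=\emptyset$ is included. Take $Q=\partial_iU$ and sum over $i$. We get
\[
t\,E|\nabla U(X)|^2=E\,\partial_{v(X^-)}U(X^+),\qquad\text{where }v(x)_B=t|B|\sigma^{2|B|-2}\partial_BU(x). \tag{2.12}
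\]
By (2.2) the $L_t$ norm of $|v(X^-)|$ is $O(\sqrt t)$, and that of $V_1(U(X^++\cdot))$ is $O(t^{-1/2})$. So $Y=\partial_{v(X^-)}U(X^+)$ is bounded in $L_2$, and it suffices to show that $Y\to0$ in probability.

Let $\rho$ be the density of $X^-$ with respect to $\gamma$, and put
\[
D=\min\Big\{1,\ \max_{g'\in\GG}|g'(X^+)-\la g',y\ra|\Big\}.
\]
Then $ED\to0$. With probability tending to one, the value $x$ of $X^-$ satisfies
\[
\rho(x)\ge e^{-t},\qquad|v(x)|\le C\sqrt t,\qquad E[D\,|\,X^-=x]\le(ED)^{1/2}. \tag{2.13}
\]
For such $x$ the conditional law of $X^+$ is at most $e^{(L+1)t}\gamma$. Suppose that $P(|Y|>\e)>\e$ along a subsequence. Then we can choose points $x$ which satisfy (2.13) and $P(|Y|>\e\,|\,X^-=x)>\e/2$. The conditional laws of $X^+$ at these points are the laws of a good vector, and $v(x)$ is deterministic. This contradicts (2.10), and (2.11) is proved.

{\it Step 4: Euler's identity.} Let $\DD=\sum x_i\partial_i$, so that $\DD x_B=|B|x_B$. Since $\partial_iU$ does not depend on the $i$-th variable,
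\[
\DD U(x)=E\la x-w,\nabla U(x+w)\ra .
\]
Write $\nabla U=|\nabla U|\,\nu$ with a measurable unit vector field $\nu$. Under $\gamma\otimes\gamma$ the function $\la x^-,\nu(x^+)\ra$ is Gaussian with variance $2\sigma^2$. So the $L_t$ norm of $\la X^-,\nu(X^+)\ra$ is at most $C\sqrt t$. By the Schwarz inequality and by (2.11) applied to $X^+$,
\[
E|\DD U(X)|\le E|\la X^-,\nabla U(X^+)\ra|\le C\big(t\,E|\nabla U(X^+)|^2\big)^{1/2}\to0 .
\]
Now $\DD U=dZ-\DD g$, and $\DD g$ is a linear combination of boundedly many elements of $\KK_j(Z)$ with bounded coefficients. By (2.9), $dZ(X)-\la\DD g,y\ra\to0$ in probability. Finally, differentiating the identity $F_{Z,j}((s^{|B|}y_B)_B)=s^dF_{Z,j}(y)$ at $s=1$ gives
\[
\la\DD g,y\ra=\la g,\DD y\ra=dF_{Z,j}(y)=dF_Z(y)+o(1).
\]
This completes the induction. \hfill$\square$

\pf{Proof of Theorem 2.}
Take $\GG$ from Lemma 2, and put
\[
\|z\|_\GG=\max_{g\in\GG}\la g,z\ra,\qquad\CC=t\operatorname{conv}\GG,\qquad\hat\xi=(\xi_B)_B\in\HH,\qquad\Omega_K=\{\|\hat\xi\|_\GG\le K\}.
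\]
Then $g(\xi)=\la g,\hat\xi\ra$ and $\|z\|_\GG\le C|z|/\sqrt t$. By Theorem B, $P(\Omega_K^c)\le|\GG|(C/K)^t$.

Fix a constant $R\ge1$. In this proof $C$ does not depend on $R$. For every sufficiently large constant $K$,
\[
\log E\big[e^{g(\xi)};\Omega_K\big]=\Lambda(g)+o(t)\qquad\text{uniformly for }g\in(R+1)\CC. \tag{2.14}
\]
To see this, write $g=\ell+h$ as in Lemma 1. That lemma applies to every sequence of such $g$, hence it holds uniformly. The elements of $\GG$ are homogeneous, so $h\in(R+1)\CC$ and $|h(\xi)|\le(R+1)Kt$ on $\Omega_K$. This gives the upper bound in (2.14). For the lower bound apply Lemma 1 with a constant $K_0$ depending on $R$ but not on $K$. Then note that $\Lambda(g)\ge0$, while for large $K$
\[
E\big[e^{g(\xi)};\,|h(\xi)|\le K_0t,\ \Omega_K^c\big]\le e^{K_0t+b^2|\ell|^2}P(\Omega_K^c)^{1/2}\le e^{-t}.
\]

For $z\in\HH$ let $g_z$ be the maximizer of $\la g,z\ra-\Lambda(g)$ on $R\CC$, and put $y_z=\nabla\Lambda(g_z)$. Then $I(y_z)=\la g_z,y_z\ra-\Lambda(g_z)$. The first order condition says that $g_z$ also maximizes $\la g,z-y_z\ra$ on $R\CC$. Therefore
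\[
\la g_z,z\ra-\Lambda(g_z)=I(y_z)+Rt\,\|z-y_z\|_\GG. \tag{2.15}
\]

{\it Part} (b). Take $z=y$. The left-hand side of (2.15) is at most $I(y)$, so $I(y_z)\le I(y)$ and $\|y-y_z\|_\GG\le C/R$. Let $\mu$ be the probability measure with density proportional to $e^{g_z(\xi)}1_{\Omega_K}$. By (2.14), uniformly for $g\in\GG$ and $0\le\lambda\le1$,
\[
\log E_\mu e^{\lambda t\la g,\hat\xi-y_z\ra}=\Lambda(g_z+\lambda tg)-\Lambda(g_z)-\lambda t\la g,y_z\ra+o(t)\le C\lambda^2t+o(t).
\]
Since $\log|\GG|=o(t)$, Markov's inequality with a small constant $\lambda$ shows that the event $A_R=\{\|\hat\xi-y_z\|_\GG\le R^{-2}\}$ has $\mu$-measure tending to one. On this event $g_z(\xi)\le\la g_z,y_z\ra+t/R$. So (2.14) yields
\[
P(A_R)\ge\exp\{-I(y)-t/R-o(t)\},\qquad\text{and}\qquad\|\hat\xi-y\|_\GG\le C/R\quad\text{on }A_R .
\]
This holds for each constant $R$, so we may let $R$ tend to infinity sufficiently slowly. We obtain an event of probability at least $e^{-I(y)-o(t)}$ on which (1.10) holds. Lemma 2 gives (b).

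{\it Part} (a). Put $\kappa=\log(1/P(A))$, and choose $K$ so large that also $P(\Omega_K^c)\le P(A)/4$. For a constant $M$ let $\CC_M$ be the set of all averages of $M$ elements of $Rt\GG$, repetitions allowed. Then $\log|\CC_M|=o(t)$. By (2.14) and Markov's inequality there is eventually a set $A_1\subset A\cap\Omega_K$ with $P(A_1)\ge P(A)/2$ on which
\[
g(\xi)-\Lambda(g)\le\kappa+t/R\qquad\text{for all }g\in\CC_M. \tag{2.16}
\]
Take a point of $A_1$ and put $z=\hat\xi$. The vector $g_z$ is the mean of a probability measure on $Rt\GG$. For the average $g$ of $M$ independent samples from this measure, the expectation of
\[
\frac{|g-g_z|^2}t+\frac{\la g-g_z,z\ra^2}{t^2}
\]
is at most $R^2(C+K^2)/M$. So if $M$ is large enough, there is a $g\in\CC_M$ with
\[
|g-g_z|\le R^{-2}\sqrt t,\qquad|\la g-g_z,z\ra|\le R^{-2}t. \tag{2.17}
\]
As $|\nabla\Lambda|\le CR\sqrt t$ on $R\CC$, relations (2.15)--(2.17) give
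\[
I(y_z)+Rt\,\|z-y_z\|_\GG\le\kappa+Ct/R .
\]
The same $g$ satisfies (2.17) on a set $A_2\subset A_1$ with $P(A_2)\ge P(A_1)/|\CC_M|$. Any two of the vectors $y_z$ belonging to points of $A_2$ differ by at most $2b^2R^{-2}\sqrt t$. Let $y$ be one of them. Then $I(y)\le\kappa+Ct/R$, and $\|\hat\xi-y\|_\GG\le C/R$ on $A_2$. Let $R$ tend to infinity sufficiently slowly and apply Lemma 2 to $A_2$. This gives (a). \hfill$\square$

\pf{Proof of Theorem 1.}
Suppose that the theorem fails for some $\e>0$. Then there is a sequence of counterexamples with $\delta\to0$. We may normalize them by $N_t(Z)=1$ and assume that the leading index $j$ is constant. Then $t\to\infty$ and $Z$ has type $j$. If $I(y)\le2t$, then $|y|\le2b\sqrt t$, and for $0\le\lambda\le1$
\[
I((1-\lambda)y)\le(1-\lambda)I(y),\qquad|F_Z((1-\lambda)y)-F_Z(y)|\le C\lambda. \tag{2.18}
\]

Suppose that the first inequality in (1.8) fails along a subsequence. Apply part (a) of Theorem 2 to the event $\{Z(\xi)>\Phi_Z(t)+\e\}$. It gives a $y$ with $I(y)\le t+o(t)$ and $F_Z(y)\ge\Phi_Z(t)+\e-o(1)$. By (2.18) this contradicts the definition of $\Phi_Z(t)$.

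For the second inequality take a maximizer $y$ in (1.4) and a constant $0<\lambda<1$ with $C\lambda\le\e/2$. Part (b), applied to $(1-\lambda)y$, gives
\[
P(Z(\xi)\ge\Phi_Z(t)-\e)\ge e^{-(1-\lambda)t-o(t)},
\]
which is eventually larger than $e^{-t}$. So this inequality cannot fail along a subsequence either. \hfill$\square$

\section*{3. Some consequences and comments.}

We first return to Theorem A. For a non-zero $Z$ without constant term put
\[
t(u)=\frac12\min_{1\le j\le k}\Big(\frac u{V_j(Z)}\Big)^{2/j}. \tag{3.1}
\]
We also consider the space $\mathcal W_k$ of the sums $\sum_{d=1}^kJ_d(f_d)$, where $J_d$ is the $d$-fold Wiener--It\^o integral with respect to a white noise with non-atomic reference measure (see [12]). The Wick product is defined by $J_d(f)\diamond J_r(g)=J_{d+r}(f\otimes g)$. For $Z,Y\in\mathcal W_k$ put
\[
F_{Z,j}(Y)=\frac1{j!}E(Z\,Y^{\diamond j}),\qquad|Y|^2=EY^2,\qquad I(Y)=\frac12EY^2. \tag{3.2}
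\]
Define $\Phi_Z$, $V_j$, $N_t$, $t(u)$ and the regular levels as before, with suprema in place of maxima. In this case (1.4) is the variational problem of Schilder's theorem, with the first chaos replaced by the whole of $\mathcal W_k$.

\begin{statement}{Theorem 3.}
Theorem 1 remains valid for $Z\in\mathcal W_k$. Moreover, for $0<\e<1$ there is a $\delta=\delta(\e,k)>0$ with the following property. Suppose that $t=t(u)$ is a $\delta$-regular level of $Z$, with leading index $j$. If $Z\in\mathcal W_k$, then
\[
e^{-(1+\e)t(u)}\le P(|Z|>u)\le e^{-(1-\e)t(u)}. \tag{3.3}
\]
If $Z$ is a polynomial of Rademacher variables, then the upper bound in {\rm(3.3)} holds. The lower bound holds too, provided that there is a unit vector $y\in\HH$ with
\[
|F_{Z,j}(y)|\ge(1-\delta)V_j(Z),\qquad\max_i|y_{\{i\}}|\le\delta t^{-1/2}. \tag{3.4}
\]
\end{statement}

\pf{Proof.}
First let $Z$ be a multilinear polynomial of independent standard Gaussian variables $\eta_i$ from the first chaos. Then $F_{Z,j}(Y)$ in (3.2) equals (1.2) with $y_B=E(Y\eta_B)$, so the two definitions of $V_j$ agree. Let $Z_M$ be the polynomial obtained by substituting $M^{-1/2}\sum_{l=1}^Mx_{i,l}$ for $x_i$. This substitution is an isometric embedding $S_M$ of $\HH$ into the corresponding space for $nM$ variables, and $F_{Z_M,j}(y)=F_{Z,j}(S_M^*y)$. Hence $V_j(Z_M)=V_j(Z)$. For Rademacher variables $I(y)\ge|y|^2/2$, and $I(S_My)\to|y|^2/2$ as $M\to\infty$. So $\Phi_{Z_M}(t)$ tends to the Gaussian $\Phi_Z(t)$. By the central limit theorem, (1.8) passes to the limit with $2\e$ in place of $\e$.

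Such polynomials are dense in $\mathcal W_k$. Both $V_j(Z)$ and $\Phi_Z(t)$ are continuous functions of $Z\in L_2$, because the Wick product is bounded on chaoses of bounded order. A second passage to the limit, with $\delta$ halved, proves the first assertion.

If $\delta$ is small, then $u=(2t)^{j/2}V_j(Z)$. The levels $t_\pm=(1\pm\e/2)t$ are $C\delta$-regular, $N_{t_\pm}(Z)\le Cu$, and $|F_Z(y)-F_{Z,j}(y)|\le C\delta u$ for $|y|^2\le4t$. Since $I(y)\ge|y|^2/2$ in both cases,
\[
\max\{\Phi_Z(t_-),\Phi_{-Z}(t_-)\}\le\big((1-\e/2)^{1/2}+C\delta\big)u .
\]
Now take a unit vector $y$ satisfying (3.4), or in the Gaussian case only the first condition there. For $s^2=2(1+\e/4)t$ we have $I(sy)\le(1+C\delta^2)s^2/2\le t_+$. Hence
\[
\max\{\Phi_Z(t_+),\Phi_{-Z}(t_+)\}\ge\big((1+\e/4)^{1/2}-C\delta\big)u .
\]
Apply Theorem 1 to $Z$ and $-Z$, with a small multiple of $\e$ in place of $\e$. It gives $e^{-t_+}\le P(|Z|>u)\le2e^{-t_-}$, where (3.4) is used only for the lower bound. As $t\ge1/\delta$, this implies (3.3). \hfill$\square$

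\medskip
In the setting of Theorem A we have $V_k(Z)\le V$ and $V_j(Z)\le CV$ for all $j$. So for large $u/V$ the exponent (3.1) is at least the one in (1.1). It is the smallest of the exponents of the $k$ variables $V_j(Z)\eta_1^j$. The comparison with the single variable $V\eta_1^k$ in [13] is thus replaced by a two-sided one.

Theorem 3 also identifies the range of Gaussian behaviour. {\it Let $Z\in\mathcal W_k$ be a sequence with $EZ^2=1$, and let $t\to\infty$. Then $\log P(|Z|>x\sqrt t)\sim-x^2t/2$ for all $x>0$ if and only if
\[
t^{(j-1)/2}V_j(Z)\to0\qquad\text{for }2\le j\le k. \tag{3.5}
\]}
Sufficiency is contained in (3.3). For necessity, note that Theorem B extends to $\mathcal W_k$ by density. With the Paley--Zygmund inequality it gives $P(|Z|>cN_p(Z))\ge e^{-Cp}$. Taking $p=Rt$ we find that $\limsup t^{(j-1)/2}V_j(Z)\le CR^{(1-j)/2}$ for every $R\ge1$. Schulte and Th\"ale [17] obtained sufficient conditions for such moderate deviations by the method of cumulants.

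As an example, put independent signs on the edges of the complete graph with $m$ vertices, and let $Z$ be the sum over all triangles of the product of the three signs. Here $V_1^2=\binom m3$, $V_2=\frac12\sqrt{m-2}$ and $V_3\to\sqrt2/3$. The last value is attained asymptotically by giving all edges the same weight. Theorem 3 yields
\[
-\log P(|Z|>u)\sim\begin{cases}3u^2/m^3&\text{if }m^{3/2}\ll u\ll m^{9/4},\\ (3u/4)^{2/3}&\text{if }m^{9/4}\ll u\ll m^3,\end{cases}
\]
and Theorem 1 covers the range $u\asymp m^3$. The same change of regime was found by spectral methods for cycle counts in random graphs in [15]. Here it follows from the values of three norms.

Let us compare our results with earlier ones. For a fixed element of $\mathcal W_k$ and $u\to\infty$, relation (3.3) is a theorem of Borell [4], in which only the highest degree matters. The estimates of Lata\l a [10], and those of Meller [14] which include Rademacher chaos of every order, are uniform in the coefficients. They concern $|Z|$ and are exact only up to constants depending on $k$. The theory of nonlinear large deviations of Chatterjee and Dembo [6], Eldan [8], Augeri [2] and Austin [3] gives exact exponents when the optimal change of measure is essentially a product measure. For a homogeneous polynomial of degree $k$, product measures see only the term $F_{Z,k}$ of (1.2). They miss the main term whenever the leading index is smaller than $k$. On the other hand, that theory also applies to functions which are not polynomials and to sparse random graphs, and our theorems do not.

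Several ideas in the proof have earlier sources. Decompositions of a polynomial into nearly Gaussian inner polynomials were introduced by Kane [9] and by De and Servedio [7]. Lemma 2 may be viewed as a counterpart of them on the exponential scale, where boundedly many inner polynomials no longer suffice. The quantity $\Gamma$ in Lemma 1 comes from the form of Stein's method developed by Nourdin and Peccati [16]. The use of a net of gradients together with convex duality follows the low complexity theory, in particular [2], and (2.17) is Maurey's sampling argument.

Finally we state what is not proved. The restriction to regular levels cannot be dropped. Take $Z=\sum_{i=1}^mx_ix_{m+i}$ with Rademacher variables and $t=m/2$. The array with $y_{\{i,m+i\}}=1$ and all other entries zero shows that $\Phi_Z(t)\ge m$, and $N_t(Z)\le m$. But $P(Z\ge(1-\e)m)<e^{-t}$ for small $\e$, since $\log2>\frac12$. At exceptional levels we add nothing to the known estimates, unless $Z$ splits as in Theorem 2. A formula for all these levels would have to contain the free energy of the Sherrington--Kirkpatrick model, for which $t\asymp n$ is exceptional.

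The error in (1.8) is measured by the Gaussian quantity $N_t(Z)$. If $\Phi_Z(t)$ is much smaller than $N_t(Z)$, for instance because a few bounded variables dominate, then (1.8) only shows that the quantile is small compared with $N_t(Z)$. Our proof also gives no explicit value of $\delta(\e,k,b)$.

\section*{Appendix}

We use Sudakov's inequality in the following form (see [11], Theorem 3.18). If the points of a finite set $\KK$ in a Euclidean space are at least $r$ apart, then $r\sqrt{\log|\KK|}\le CE\sup_{g\in\KK}\la g,G\ra$. We also use the following consequence of Theorem 2 in [5].

\begin{statement}{Theorem C.}
Let $f$ be a function of independent random variables, and let $\operatorname{osc}_lf$ be its oscillation in the $l$-th variable with the others fixed. Then for $p\ge2$
\[
\|f-Ef\|_p\le C\sqrt p\,\Big\|\Big(\sum_l(\operatorname{osc}_lf)^2\Big)^{1/2}\Big\|_p
\]
with a universal constant $C$.
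\end{statement}

\pf{Proof of (2.1).}
The first inequality is the polarization formula for a symmetric $j$-linear form, and it implies the second. For the third, note that
\[
\sum_ds^dF_{U^{(d)},j}(y)=F_{U,j}\big((s^{|B|}y_B)_B\big).
\]
For $|y|\le1$ this polynomial in $s$ is bounded by $V_j(U)$ on $[-1,1]$. Hence its coefficients are bounded by $CV_j(U)$.

For $Q\in\HH^{\otimes r}$, $1\le r\le k$, define $v\in\HH$ by $v_B=\sum Q(B_1,\dots,B_r)$, where the sum runs over the ordered partitions of $B$ into $r$ blocks. Each sum has at most $k^k$ terms, and different sets $B$ use different entries of $Q$. Thus, on multilinear polynomials of degree at most $k$,
\[
\sum_{B_1,\dots,B_r}Q(B_1,\dots,B_r)\,\partial_{B_1}\cdots\partial_{B_r}=\partial_v,\qquad\text{and}\qquad|v|\le C|Q|. \tag{A1}
\]
The choice $Q=y^{\otimes(j+1)}$ gives the last inequality of (2.1).

Formula (A1) also applies to the polynomial $T$ in the proof of Lemma 2. For a unit vector $u$, the number $F_{T,i}(u)$ is a sum over the partitions of the $j$ arguments of $T$ into $i$ blocks. Each term pairs $T$ with a tensor product of $i$ tensors of norm at most one, one for each block. By (A1) such a term equals $\partial_{v_1}\cdots\partial_{v_i}Z(0)$ with $|v_l|\le C$. Hence
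\[
V_i(T)\le CV_i(Z). \tag{A2}
\]

\pf{Derivation of Theorem B.}
Let $\mathbf A_d$ be the array of the partial derivatives of order $d$ of $Z$ at the origin. For a partition $\mathcal J$ of $\{1,\dots,d\}$ into $j$ blocks, let $\|\mathbf A_d\|_{\mathcal J}$ be the supremum of $\la\mathbf A_d,Q_1\otimes\cdots\otimes Q_j\ra$, where $Q_l$ has Euclidean norm at most one and is indexed by the $l$-th block. Since $Z$ is multilinear, $\mathbf A_d$ is also the expected $d$-th derivative of $Z$ at any vector with independent centered coordinates. Theorems 1.3 and 1.4 of [1] state that
\[
\sum_{d=1}^k\sum_{\mathcal J}p^{|\mathcal J|/2}\|\mathbf A_d\|_{\mathcal J}
\]
is comparable to $\|Z(\eta)-Z(0)\|_p$, and bounds $\|Z(W)-Z(0)\|_p$ up to a factor $C(k,\sigma)$.

By (A1) and (2.1), $\|\mathbf A_d\|_{\mathcal J}\le CV_{|\mathcal J|}(Z)$. Conversely, a homogeneous $y\in\HH$ of degree $r$ arises through (A1) from the array which equals $y_{\{i_1,\dots,i_r\}}/r!$ at distinct indices $i_1,\dots,i_r$ and vanishes elsewhere. This array has norm at most $|y|$. Expanding $\partial_y^jZ(0)$ according to the homogeneous parts of $y$, we get $V_j(Z)\le C\max_{d,\,|\mathcal J|=j}\|\mathbf A_d\|_{\mathcal J}$. Since $Z(0)=EZ(\eta)$, this gives (1.6).

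\pf{Proof of (2.2).}
By Theorem B, $p^{j/2}V_j(U(x+\cdot))\le C\|U(x+\eta)\|_p$ for every $x$. Substitute $x=W$, with $W$ independent of $\eta$, and take $L_p$ norms. The vector $W+\eta$ is sub-Gaussian, so $\|U(W+\eta)\|_p\le CN_p(U)$.

\pf{Proof of (2.3).}
Put $s=2+\log|\mathcal U|=o(t)$. Apply Theorem B conditionally on $X$ to the polynomial $U(X+\cdot)-U(X)$, and then use (2.2). For $s\le t$ we obtain
\[
\|U(X+w)-U(X)\|_s\le C\sum_{j=1}^ks^{j/2}\big\|V_j(U(X+\cdot))\big\|_t\le C\sqrt{s/t}.
\]
So the $L_s$ norm of the maximum over $\mathcal U$ is at most $C|\mathcal U|^{1/s}\sqrt{s/t}$, which tends to zero.

\section*{References}

\begin{enumerate}
\renewcommand{\labelenumi}{\arabic{enumi}.)}
\setlength{\itemsep}{0pt}
\item Adamczak, R. and Wolff, P. (2015) Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. {\it Probab. Theory Related Fields} {\bf 162}, 531--586.
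\item Augeri, F. (2020) Nonlinear large deviation bounds with applications to Wigner matrices and sparse Erd\H os--R\'enyi graphs. {\it Ann. Probab.} {\bf 48}, 2404--2448.
\item Austin, T. (2019) The structure of low-complexity Gibbs measures on product spaces. {\it Ann. Probab.} {\bf 47}, 4002--4023.
\item Borell, C. (1978) Tail probabilities in Gauss space. {\it Lecture Notes in Math.} {\bf 644}, 73--82. Springer, Berlin.
\item Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P. (2005) Moment inequalities for functions of independent random variables. {\it Ann. Probab.} {\bf 33}, 514--560.
\item Chatterjee, S. and Dembo, A. (2016) Nonlinear large deviations. {\it Adv. Math.} {\bf 299}, 396--450.
\item De, A. and Servedio, R. A. (2014) Efficient deterministic approximate counting for low-degree polynomial threshold functions. {\it Proc. 46th ACM Symposium on Theory of Computing}, 832--841.
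\item Eldan, R. (2018) Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. {\it Geom. Funct. Anal.} {\bf 28}, 1548--1596.
\item Kane, D. M. (2012) A structure theorem for poorly anticoncentrated Gaussian chaoses and applications to the study of polynomial threshold functions. arXiv:1204.0543.
\item Lata\l a, R. (2006) Estimates of moments and tails of Gaussian chaoses. {\it Ann. Probab.} {\bf 34}, 2315--2331.
\item Ledoux, M. and Talagrand, M. (1991) {\it Probability in Banach Spaces.} Springer, Berlin.
\item Major, P. (1981) Multiple Wiener--It\^o integrals. {\it Lecture Notes in Math.} {\bf 849}. Springer, Berlin.
\item Major, P. (2004) A multivariate generalization of Hoeffding's inequality. arXiv preprint.
\item Meller, R. (2026) Moment estimates for chaoses with regular moment growth. arXiv:2610.05829.
\item Neeman, J., Radin, C. and Sadun, L. (2023) Moderate deviations in cycle count. {\it Random Structures Algorithms} {\bf 63}.
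\item Nourdin, I. and Peccati, G. (2009) Stein's method on Wiener chaos. {\it Probab. Theory Related Fields} {\bf 145}, 75--118.
\item Schulte, M. and Th\"ale, C. (2016) Cumulants on Wiener chaos: moderate deviations and the fourth moment theorem. {\it J. Funct. Anal.} {\bf 270}, 2223--2248.
\end{enumerate}

\end{document}
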